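\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\tr}{tr}
\newcommand{\B}{\mathcal B}
\newcommand{\Hs}{\mathcal H}
\newcommand{\I}{\mathrm I}
\newcommand{\bX}{\mathbf X}
\newcommand{\one}{\mathbf 1}
\numberwithin{equation}{section}

\title{Representation of I($d$) autoregressive processes\\ without spectral assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
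We determine which autoregressive laws of motion in a separable complex Banach space have integrated solutions, assuming only that the autoregressive operators are bounded. A solution with stationary $d$th difference exists for every white noise if and only if a range condition holds at one and the autoregressive pencil is surjective elsewhere on the unit circle. A Granger--Johansen representation is then available, even though the pencil may be invertible nowhere on the circle. Nonanticipative solutions exist for every white noise if and only if the only singularity of the inverse pencil in the closed unit disk, if any, is a pole of order at most $d$ at one. In Hilbert space we also give necessary and sufficient conditions for an integrated solution, and for a common trends representation, to exist for a single prescribed white noise.
\end{abstract}

\section{Introduction}\label{sintro}

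The Granger--Johansen representation theorem says when an autoregressive law of motion has an integrated solution, and writes that solution as a sum of cumulated innovations and a stationary process. It goes back to \citet{EG87}, and the conditions for I(1) and I(2) solutions in finite dimensions are due to \citet{J91,J92}. Following \citet{S91}, these conditions are understood as statements about the order of the pole at $z=1$ of $\Phi(z)^{-1}$, the inverse of the autoregressive pencil.

Extensions to infinite dimensions have been built on this observation. After the I(1) result of \citet{BSS17}, \citet{BS20} used the analytic Fredholm theorem to obtain I(1) and I(2) representations in Hilbert space for compact autoregressive operators. \citet{FP20} treated every order of integration for unit roots of finite type. \citet{S23} treated the I(1) and I(2) cases in Banach space, with complementation conditions in place of compactness. The most general results we know are those of \citet{HBFBA25}, who allow any isolated singularity at one provided that there is no other in the closed unit disk, and of \citet{HB26}, who allow a spectrum consisting of finitely many arbitrary points. Throughout this literature the unit root is isolated in the spectrum. That is automatic in finite dimensions, but it is a real restriction on general operators. It leaves open which laws of motion have integrated solutions.

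In this paper we answer that question for arbitrary bounded operators and every order $d$. Theorem \ref{mainthm} shows that a solution with stationary $d$th difference exists for every white noise if and only if two conditions hold:
\begin{itemize}
\item for every constant $y$, the deterministic equation $\Phi(L)q=y$ has a polynomial solution of degree at most $d$;
\item $\Phi(z)$ is surjective at every $z\neq1$ on the unit circle.
\end{itemize}
When they hold, there is a Granger--Johansen representation with geometrically decaying coefficients. For $d=1$ and $d=2$ the first condition is one of the four forms in which \citet{BS20} stated their I(1) and I(2) conditions. Thus that form remains exact when compactness, closedness of ranges and the existence of $\Phi(z)^{-1}$ near one are all given up.

Theorem \ref{causalthm} shows that if solutions may not anticipate future innovations, then the pole condition and the root condition of \citet{BS20} are necessary, with no prior assumption that the unit root is isolated. Theorem \ref{ratethm} finds the exact rate of decay of moving average coefficients at which one white noise is enough to force these conditions. Theorem \ref{fixedthm} treats a prescribed white noise in Hilbert space, and gives exact criteria for the existence of integrated solutions and of common trends representations. The results rest on one fact, expressed in Theorem \ref{cointthm}: if the $d$th difference of a solution is stationary, then so is its level, once the polynomial solutions of the homogeneous equation have been factored out.

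Several strands of work bear on the case $d=0$. Stationary solutions in Banach space were studied by \citet{G07}, who gave a criterion for existence together with uniqueness, and by \citet{Sp13}, mainly for spectra that avoid the unit circle. For $d=0$, Theorem \ref{causalthm} is a stochastic form of the stability criterion of Datko and \citet{Z74}. Surjectivity on the unit circle has recently been found to characterize the shadowing property in linear dynamics. This was proved in Hilbert space by \citet{P25}, and in Banach space by Dragi\v cevi\'c and Pituk \citep[see][Section 2]{BB26}; see also \citet{MTST26}. Our Lemma \ref{shadowlem} is a version of that result, and we claim no novelty for it.

Section \ref{ssetup} fixes notation. Section \ref{sgeneral} contains the general representation theorem, Section \ref{scausal} concerns nonanticipative solutions, and Section \ref{sfixed} concerns prescribed innovations. Section \ref{sconc} notes what is left open. Background from operator theory is in Appendix \ref{appback}, and proofs are in Appendix \ref{appproofs}.

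\section{Preliminaries}\label{ssetup}

Let $\B$ be a separable complex Banach space with dual $\B'$. Write $\mathcal L_\B$ for the bounded linear operators on $\B$, and $L^2_\B$ for the centered random elements of $\B$ with finite second moment. We study the law of motion
\begin{equation}\label{arp}
X_t=\sum_{j=1}^p\Phi_jX_{t-j}+\varepsilon_t,
\end{equation}
with pencil $\Phi(z)=\I-\sum_{j=1}^pz^j\Phi_j$. The operators $\Phi_1,\dots,\Phi_p\in\mathcal L_\B$ are arbitrary. The lag operator is $L$, and $\Delta=1-L$.

A \emph{white noise} is an iid sequence $(\varepsilon_t,t\in\mathbb Z)$ in $L^2_\B$. It is \emph{positive definite} if $E|f(\varepsilon_0)|^2>0$ for all nonzero $f\in\B'$. It \emph{excites} $y\in\B$ if, for some $c>0$, we have $E|f(\varepsilon_0)|^2\geq c|f(y)|^2$ for all $f\in\B'$. Every $y$ is excited by some positive definite Gaussian white noise: let $\varepsilon_0=\xi_0y+\sum_{i\geq1}2^{-i}\xi_ie_i$, with the $\xi_i$ independent standard normal and the $e_i$ dense in the unit sphere.

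A sequence $(W_t,t\geq t_0)$ in $L^2_\B$ is \emph{stationary} if $Ef(W_{t+h})\overline{g(W_t)}$ is free of $t$ for all $f,g\in\B'$ and $h\geq0$. A sequence is \emph{eventually stationary} if it is stationary from some time onward.

\begin{definition}
A \emph{solution} is a sequence $(X_t,t\geq1-p)$ in $L^2_\B$ that satisfies \eqref{arp} for $t\geq1$. It is \emph{of order at most $d$} if $(\Delta^dX_t)$ is eventually stationary. It is \emph{nonanticipative} if $X_{1-p},\dots,X_0$ are uncorrelated with $\varepsilon_1,\varepsilon_2,\dots$.
\end{definition}

This notion of order is deliberately weak, which makes our necessary conditions stronger. As usual, the initial values are chosen as part of the solution.

Let $\mathcal P_d$ be the space of polynomials $q:\mathbb Z\to\B$ of degree at most $d$, with $\mathcal P_{-1}=\{0\}$. For $d\geq0$ define
\begin{align*}
\alpha_{d+1}&=\{y\in\B:\Phi(L)q\equiv y\text{ for some }q\in\mathcal P_d\},\\
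\mathcal N_d&=\{q\in\mathcal P_{d-1}:\Phi(L)q\equiv0\}.
\end{align*}
For $d\geq1$ let $\gamma_d\subseteq\B$ be the set of constants $\Delta^{d-1}q$ with $q\in\mathcal N_d$.

\begin{remark}\label{alpharem}
Expand $\Phi(L)$ in powers of $-\Delta$ and put $x_i=(-\Delta)^{d-i}q(0)$. We find that $y\in\alpha_{d+1}$ if and only if there are $x_0,\dots,x_d\in\B$ with
\begin{equation*}
\sum_{j=0}^i\frac{1}{j!}\Phi^{(j)}(1)x_{i-j}=\begin{cases}0&\text{for }0\leq i<d,\\ y&\text{for }i=d.\end{cases}
\end{equation*}
With $\Pi_0=\Phi(1)$ and $\Pi_1=\Phi^{(1)}(1)$, this gives
\begin{equation*}
\alpha_1=\ran\Pi_0,\qquad\alpha_2=\ran\Pi_0+\Pi_1\ker\Pi_0.
\end{equation*}
In the setting and notation of \citet{BS20} we also have $\alpha_3=\alpha_2+\Pi_2\beta_2^\perp$, $\gamma_1=\beta_1^\perp$ and $\gamma_2=\beta_2^\perp$. The equalities $\alpha_2=\B$ and $\alpha_3=\B$ are therefore condition (4) of their Theorems 3.2 and 4.2 respectively. When $p=1$ we have $\alpha_{d+1}=\ran\Pi_0+\ker\Pi_0^d$, and $\alpha_{d+1}=\B$ says that $\Pi_0$ has descent at most $d$.
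\end{remark}

The cumulation $Sw$ of a sequence $(w_t,t\in\mathbb Z)$ is defined by $\Delta Sw=w$ and $(Sw)_0=0$, as in \citet{FP20}. By induction on $j\geq1$,
\begin{equation}\label{cumul}
(S^jw)_t=\sum_{s\in\mathbb Z}(\one_{s\leq t}-\one_{s\leq0})\binom{t-s+j-1}{j-1}w_s,
\end{equation}
where the binomial coefficient is read as a polynomial in $t-s$.

Finally, we need the companion form. Give $\B^p$ the $\ell^2$ product norm, and define
\begin{equation*}
A(x_1,\dots,x_p)=\Big(\sum_{j=1}^p\Phi_jx_j,x_1,\dots,x_{p-1}\Big),\qquad Jy=(y,0,\dots,0).
\end{equation*}
Let $F:\B^p\to\B$ be the first coordinate. With $\bX_t=(X_t,\dots,X_{t-p+1})$, the law \eqref{arp} becomes $\bX_t=A\bX_{t-1}+J\varepsilon_t$. For a given $d$ we put
\begin{equation*}
T=\I-A,\qquad K=\ker T^d.
\end{equation*}
We write $Q:\B^p\to\B^p/K$ for the quotient map, and $\hat A$ for the operator on $\B^p/K$ satisfying $\hat AQ=QA$.

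\section{I($d$) autoregressive processes}\label{sgeneral}

Our first result characterizes the laws of motion that have integrated solutions, and supplies a representation.

\begin{thm}\label{mainthm}
Let $d\geq0$. The following four conditions are equivalent.
\begin{itemize}
\item[$(1)$] For every white noise there is a solution of order at most $d$.
\item[$(2)$] For every positive definite Gaussian white noise there is a solution of order at most $d$.
\item[$(3)$] $\alpha_{d+1}=\B$, and $\Phi(z)$ is surjective at every $z\neq1$ on the unit circle.
\item[$(4)$] There are continuous maps $\Upsilon_1,\dots,\Upsilon_d$ and $\tilde\Psi_k$, $k\in\mathbb Z$, from $\B$ to $\B$, and constants $C$ and $r>1$, such that $\|\Upsilon_j(y)\|\leq C\|y\|$, $\|\tilde\Psi_k(y)\|\leq Cr^{-|k|}\|y\|$ and, for every white noise,
\begin{equation}\label{rep}
X_t=\sum_{j=1}^d\big(S^j\Upsilon_j(\varepsilon)\big)_t+\sum_{k\in\mathbb Z}\tilde\Psi_k(\varepsilon_{t-k})-\mu_t
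\end{equation}
satisfies \eqref{arp} for all $t\in\mathbb Z$. Here $\mu_t$ is the expectation of the terms preceding it.
\end{itemize}
When these conditions hold, the maps may be chosen so that $\Upsilon_d$ takes values in $\gamma_d$ (if $d\geq1$). If $\B$ is a Hilbert space they may also be chosen linear, and then $\mu_t=0$.

When the conditions fail, there is a dense $G_\delta$ set $\mathcal R\subseteq\B$ such that no white noise exciting an element of $\mathcal R$ admits a solution of order at most $d$.
\end{thm}

\begin{remark}
Theorem \ref{mainthm} yields a dichotomy. If (3) holds for some $d$, and we take the least such $d$, then $\Upsilon_d\neq0$ unless $d=0$; otherwise \eqref{rep} would always be of order at most $d-1$. If (3) fails for every $d$, we may intersect the sets $\mathcal R$. This gives a positive definite Gaussian white noise for which no solution has a stationary difference of any order.
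\end{remark}

Cointegration requires no conditions at all. The next result applies to each white noise separately.

\begin{thm}\label{cointthm}
Let $(X_t)$ be any solution of order at most $d$. Suppose that $f_0,\dots,f_m\in\B'$ satisfy $\sum_{i=0}^mf_i(q(t-i))=0$ for all $q\in\mathcal N_d$ and $t\in\mathbb Z$. Then $\sum_{i=0}^mf_i(X_{t-i})$ is eventually stationary. In particular, if $d\geq1$ and $f\in\B'$ vanishes on $\gamma_d$, then $f(\Delta^{d-1}X_t)$ is eventually stationary.
\end{thm}

Poles enter the picture as soon as the pencil is invertible at one point of the circle. We say that $\Phi(z)^{-1}$ has \emph{at most a pole of order $d$} at one if it exists on a punctured neighborhood of one and $(1-z)^d\Phi(z)^{-1}$ extends analytically to $z=1$.

\begin{cor}\label{polecor}
Suppose that $\Phi(z)$ is invertible at some point of the unit circle. Then the conditions of Theorem \ref{mainthm} hold if and only if $\Phi(z)$ is invertible at every $z\neq1$ on the unit circle and $\Phi(z)^{-1}$ has at most a pole of order $d$ at one.
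\end{cor}

\begin{remark}
The hypothesis holds when $\Phi_1,\dots,\Phi_p$ are compact, by the analytic Fredholm theorem. For $p=1$, the passage from finite descent to a pole is in the spirit of \citet{L70}.
\end{remark}

The following example lies outside the representation theorems cited in Section \ref{sintro}.

\begin{example}\label{exshift}
Let $\B_0$ and $\B_1$ be nonzero separable Banach spaces, and let $D:\B_1\to\B_0$ be bounded and linear. Take $p=1$, $\B=\B_0\oplus\ell^2(\mathbb N;\B_1)$ and
\begin{equation*}
\Phi_1(x_0,x_1,x_2,\dots)=(x_0+Dx_1,\,2x_2,\,2x_3,\dots).
\end{equation*}
For $|z|=1$, the equation $\Phi(z)x=y$ reads $(1-z)x_0-zDx_1=y_0$ and $x_{j+1}=(x_j-y_j)/(2z)$ for $j\geq1$. The recursion gives a square summable sequence for any choice of $x_1$. Hence $\Phi(z)$ is surjective for $z\neq1$, and is injective nowhere on the circle. Moreover $\alpha_1=\ran D\oplus\ell^2(\mathbb N;\B_1)$ and $\Pi_1\ker\Pi_0\supseteq\B_0$, so $\alpha_2=\B$.

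(a) Let $\B_0=\B_1=\ell^2$, and let $D$ be compact with dense range. Then $d=1$ is the least order allowed by Theorem \ref{mainthm}, and there is a linear I(1) representation. Yet $\ran\Pi_0$ is not closed, and the sum $\ran\Pi_0+\Pi_1\ker\Pi_0$ is not direct. The direct sum form of the I(1) condition is therefore not necessary.

(b) Let $D$ map $\B_1=\ell^1$ onto $\B_0=\ell^2$. Now $\alpha_1=\B$, so a stationary solution exists for every white noise. If the maps in \eqref{rep} with $d=0$ were linear, $\sum_k\tilde\Psi_k$ would be a bounded right inverse of $\Pi_0$. This would give a bounded right inverse of $D$, and so embed $\ell^2$ in $\ell^1$, which is impossible. Nonlinear maps are thus needed in general Banach spaces. The same gap between surjectivity and right invertibility is exploited in linear dynamics by \citet{P26}.
\end{example}

\section{Nonanticipative I($d$) autoregressive processes}\label{scausal}

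The solution \eqref{rep} may depend on future innovations. Excluding this leads exactly to the setting of the classical theorem.

\begin{thm}\label{causalthm}
Let $d\geq0$. The following four conditions are equivalent.
\begin{itemize}
\item[$(1)$] For every white noise there is a nonanticipative solution of order at most $d$.
\item[$(2)$] For every positive definite Gaussian white noise there is a nonanticipative solution of order at most $d$.
\item[$(3)$] $\Phi(z)$ is invertible at every $z\neq1$ in the closed unit disk, and $\Phi(z)^{-1}$ has at most a pole of order $d$ at one.
\item[$(4)$] $\Phi(z)$ is invertible at every $z\neq1$ in the closed unit disk, and $\alpha_{d+1}=\B$.
\end{itemize}
When these conditions hold, \eqref{rep} is a nonanticipative solution if we take $\tilde\Psi_k=0$ for $k<0$ and define the remaining coefficients, which belong to $\mathcal L_\B$, by
\begin{equation}\label{laurent}
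\Phi(z)^{-1}=\sum_{j=1}^d(1-z)^{-j}\Upsilon_j+\sum_{k=0}^\infty z^k\tilde\Psi_k.
\end{equation}
If $d\geq1$ then $\ran\Upsilon_d=\gamma_d$. If also the white noise is positive definite, then $f(\Delta^{d-1}X_t)$ is eventually stationary if and only if $f$ vanishes on $\gamma_d$.
\end{thm}

\begin{remark}
The representation under (3) is known. For compact operators on a Hilbert space and $d=1,2$ it is that of \citet[Theorems 3.1 and 4.1]{BS20}, whose $\Upsilon_{-j}$ is our $(-1)^j\Upsilon_j$. In Banach space it is due to \citet{HBFBA25}. The contribution of Theorem \ref{causalthm} is the converse. For instance, if $p=1$ and $\Phi_1$ is self-adjoint with one as a limit point of its spectrum, the conditions fail for every $d$.
\end{remark}

Definitions of the I($d$) property usually ask that $\Delta^dX_t$ be a moving average whose coefficients decay at some rate. If the rate is fast enough, a single white noise suffices for the converse.

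\begin{thm}\label{ratethm}
Let $d\geq1$. Suppose that, for one positive definite white noise, there is a solution such that
\begin{equation}\label{MA}
\Delta^dX_t=\sum_{k=0}^\infty\Psi_k\varepsilon_{t-k}\quad\text{for all large }t,
\end{equation}
where $\Psi_k\in\mathcal L_\B$ and the series converges in $L^2_\B$. If either $\|\Psi_k\|=o(k^{-d})$ or $\sum_kk^{d-1}\|\Psi_k\|<\infty$, then the conditions of Theorem \ref{causalthm} hold.
\end{thm}

\begin{remark}
For $p=d=1$, the operator inequality behind Theorem \ref{ratethm} is known in a sharper form originating with Esterle; see \citet{KMOT04}.
\end{remark}

Both rates in Theorem \ref{ratethm} are sharp, as we now show.

\begin{example}\label{exsharp}
Let $\B=\mathbb C^d\oplus\ell^2$ and $p=1$. Let $\Phi_1=(\I+N)\oplus\mathrm{diag}(1-2^{-j})_{j\geq1}$, where $N^d=0$ and $N^{d-1}\neq0$. The singular points $(1-2^{-j})^{-1}$ of $\Phi(z)^{-1}$ accumulate at one, so the conditions of Theorem \ref{causalthm} fail.

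Let $\varepsilon_t$ have independent Gaussian coordinates, with variance one in $\mathbb C^d$ and variances $4^{-j}$ in $\ell^2$. The $j$th coordinate in $\ell^2$ has a stationary solution with variance at most $2^{-j}$. Combining these with a zero initial value in $\mathbb C^d$ gives a solution satisfying \eqref{MA}, with $\sum_kz^k\Psi_k=(1-z)^d\Phi(z)^{-1}$. For $k\geq d$,
\begin{equation*}
\|\Psi_k\|=\sup_{j\geq1}2^{-jd}(1-2^{-j})^{k-d}=O(k^{-d}).
\end{equation*}
Thus $o(k^{-d})$ cannot be replaced by $O(k^{-d})$, and the exponent $d-1$ cannot be lowered.

For $d\geq3$ we have $\sum_kk\|\Psi_k\|<\infty$ and $\sum_k\Psi_k=N^{d-1}\oplus0\neq0$, so this solution is I($d$) as defined by \citet{BS20}. Their 1-summability requirement, applied with the innovations of the law itself, therefore forces a pole when $d\leq2$ but not when $d\geq3$.
\end{example}

\section{Hilbertian processes with prescribed innovations}\label{sfixed}

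A law of motion that fails the conditions of Theorem \ref{mainthm} may still have integrated solutions for particular innovations. In this section $\B=\Hs$ is a Hilbert space, and we fix a white noise with covariance operator $\Sigma$. Let $\sigma_i^2$ be the positive eigenvalues of $\Sigma$, with orthonormal eigenvectors $e_i$. Then $\varepsilon_t=\sum_i\sigma_i\xi_{i,t}e_i$, where the scalar random variables $\xi_{i,t}$ are orthonormal. We identify $\Hs^p/K$ with the orthogonal complement of $K$, so that $Q=\I-\mathrm P_K$, with $\mathrm P_K$ the orthogonal projection on $K$.

\begin{definition}
A \emph{common trends solution of order at most $d$} is a solution of the form
\begin{equation}\label{ct}
X_t=Z(t)+\sum_{j=1}^d(S^j\zeta_j)_t+\nu_t,\qquad t\geq1.
\end{equation}
Here $Z$ is a polynomial of degree less than $d$ with coefficients in $L^2_\Hs$, the pair $(\nu_t,\varepsilon_t)$ is stationary, and $\zeta_{j,t}=\sum_i\xi_{i,t}u_{j,i}$ for some $u_{j,i}\in\Hs$ with $\sum_i\|u_{j,i}\|^2<\infty$.
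\end{definition}

The last requirement says that $\zeta_{j,t}$ is a linear, though possibly unbounded, function of $\varepsilon_t$. For a bounded operator $R$ on a Hilbert space and $n\geq1$, define
\begin{equation*}
G_n(R)=\frac1{2\pi}\int_{-\pi}^{\pi}\Big(\tfrac1n\I+(\I-e^{\mathrm i\omega}R)(\I-e^{\mathrm i\omega}R)^*\Big)^{-1}\mathrm d\omega,\qquad G_n^+(R)=\sum_{k=0}^nR^{*k}R^k.
\end{equation*}
These operators are positive, invertible and increasing in $n$.

\begin{thm}\label{fixedthm}
Let $d\geq0$, and let $\Phi_1,\dots,\Phi_p$ and the white noise be arbitrary.
\begin{itemize}
\item[$(1)$] There is a solution of order at most $d$ if and only if
\begin{equation*}
\sup_n\tr\big[G_n(\hat A)\,QJ\Sigma J^*Q\big]<\infty.
\end{equation*}
\item[$(2)$] There is a common trends solution of order at most $d$ if and only if
\begin{equation*}
\sup_n\tr\big[\big(G_n(A)^{-1}+\mathrm P_K\big)^{-1}J\Sigma J^*\big]<\infty.
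\end{equation*}
\item[$(3)$] Statements $(1)$ and $(2)$ hold for nonanticipative solutions when $G_n$ is replaced by $G_n^+$.
\end{itemize}
\end{thm}

\begin{remark}\label{infrem}
The criteria have a time domain form. Let $N_R(x)$ be the infimum of $\sum_k\|v_k\|^2$ over the sequences $(v_k,k\in\mathbb Z)$ with
\begin{equation}\label{impulse}
v_k-Rv_{k-1}=\one_{k=0}\,x,\qquad k\in\mathbb Z.
\end{equation}
The proof shows that the suprema in (1) and (2) equal, respectively,
\begin{equation}\label{infform}
\sum_iN_{\hat A}(\sigma_iQJe_i)\quad\text{and}\quad\sum_i\inf_{\kappa\in K}\big\{\|\kappa\|^2+N_A(\sigma_iJe_i-\kappa)\big\}.
\end{equation}
In (3), $N_R(x)$ is replaced by $N_R^+(x)=\sum_{k\geq0}\|R^kx\|^2$, which corresponds to requiring $v_k=0$ for $k<0$.
\end{remark}

By Theorem \ref{mainthm}, if criterion (1) holds for every $\Sigma$ then so does criterion (2). For a single $\Sigma$ the two differ.

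\begin{example}\label{exlong}
Let $\Hs=\mathbb C\oplus\ell^2$, with coordinate vectors $e_0,e_1,\dots$, and let $0<a<1/3$. Put $\lambda_j=1-2^{-j}$ and consider
\begin{align*}
X_t(0)&=X_{t-1}(0)+\sum_{j\geq1}2^{-aj}X_{t-1}(j)+\varepsilon_t(0),\\
X_t(j)&=\lambda_jX_{t-1}(j)+\varepsilon_t(j),\qquad j\geq1.
\end{align*}
The coordinates of $\varepsilon_t$ are independent with variances $\sigma_j^2=2^{-(1+a)j}$. For $d=1$, the space $K$ is spanned by $e_0$. Since $\sum_{j\geq1}\sigma_j^2/(1-\lambda_j^2)<\infty$, there is a nonanticipative solution of order at most one.

Now let $j\geq1$, and sum the zeroth coordinate of \eqref{impulse} over $k$. This shows that $N_A(\sigma_je_j-\kappa)$ can be finite only for $\kappa=2^{-aj}\sigma_j(1-\lambda_j)^{-1}e_0$. This vector has squared norm $2^{(1-3a)j}$, so the second sum in \eqref{infform} diverges. There is no common trends solution of order at most one. The increments of $X_t(0)$ have long memory, by the aggregation mechanism of \citet{G80}.
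\end{example}

\begin{example}\label{exvolterra}
Let $V$ be the Volterra integration operator on $\Hs=L^2[0,1]$, and let $p=1$ and $\Phi_1=\I-V$. Then $\Phi(z)^{-1}$ has an essential singularity at one, the case called I($\infty$) by \citet{HBFBA25}. We have $\alpha_{d+1}=\ran V\neq\Hs$ for every $d$. By Theorem \ref{mainthm}, some positive definite white noise admits no solution of any finite order.

On the other hand, \citet{T03} proved that $\|(\I-V)^kV\|=O(k^{-1/2})$, and hence $\|(\I-V)^kV^2\|=O(k^{-1})$. Let $\Sigma=V^2\Sigma_0V^{*2}$, with $\Sigma_0$ positive definite and of trace class. Then $\Sigma$ is positive definite, and Theorem \ref{fixedthm} with $d=0$ gives a stationary nonanticipative solution. An essential singularity does not by itself rule out stationarity.
\end{example}

\section{Concluding remarks}\label{sconc}

The existence of integrated solutions for all innovations is governed by surjectivity conditions, and poles become necessary only when anticipation is excluded or the pencil is invertible somewhere on the unit circle. Three matters are not settled here. The criteria of Theorem \ref{fixedthm} use an inner product, and we have no equally explicit criteria for a prescribed white noise in a general Banach space. Our necessary conditions use second moments, and we make no claim about solutions with heavier tails. Lastly, we have considered only differencing at frequency zero, and not seasonal differencing.

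\appendix
\section{Mathematical appendix}

\subsection{Surjective operators}\label{appback}

We use the following standard facts.
\begin{itemize}
\item[(S1)] A bounded operator between Banach spaces is surjective if and only if its adjoint is bounded below. Hence the surjective operators form an open set. Also, a surjective norm limit of invertible operators is invertible, because the inverses are then uniformly bounded.
\item[(S2)] A bounded linear surjection $\Gamma$ between Banach spaces has a continuous right inverse $\Theta$, not necessarily linear, with $\|\Theta(y)\|\leq C\|y\|$. This is the Bartle--Graves theorem \citep[Proposition 7.2]{M56}. If the domain of $\Gamma$ is a Hilbert space, $\Theta$ may be taken linear.
\item[(S3)] In the dual of a separable Banach space, a weak* sequentially closed linear subspace is weak* closed. This follows from the Krein--\v Smulian theorem \citep[Section V.12]{C90}.
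\item[(S4)] For a bounded operator $M$ on a Hilbert space,
\begin{equation*}
\inf\{\|v\|^2:Mv=w\}=\sup_n\big\langle(n^{-1}\I+MM^*)^{-1}w,w\big\rangle,
\end{equation*}
with $\inf\emptyset=\infty$. This follows from the polar decomposition and the spectral theorem.
\end{itemize}

The next lemma is a weighted form of the shadowing results cited in Section \ref{sintro}. We prove it for completeness.

\begin{lem}\label{shadowlem}
Let $R$ be a bounded operator on a complex Banach space $\mathcal Y$, with $\I-zR$ surjective whenever $|z|=1$. Then there is $\rho>1$ such that, for every $x\in\mathcal Y$, equation \eqref{impulse} has a solution with $\sum_k\rho^{|k|}\|v_k\|<\infty$.
\end{lem}

\begin{proof}
By (S1) and compactness of the circle, there is $c>0$ such that
\begin{equation}\label{lower}
\|(\I-zR')g\|\geq c\|g\|\qquad\text{for all }|z|=1\text{ and }g\in\mathcal Y',
\end{equation}
where $R'$ is the adjoint of $R$. Define $\mathcal D$ on $\ell^1(\mathbb Z;\mathcal Y)$ by $(\mathcal Dv)_k=v_k-Rv_{k-1}$. Its adjoint on $\mathcal Z=\ell^\infty(\mathbb Z;\mathcal Y')$ is $\I-R'V$, where $R'$ acts coordinatewise and $(Vg)_k=g_{k+1}$.

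Suppose that $\I-R'V$ is not bounded below. Let $R'$ and $V$ act on the quotient $\ell^\infty(\mathbb N;\mathcal Z)/c_0(\mathbb N;\mathcal Z)$, in which \eqref{lower} remains valid. There $\I-R'V$ has a nonzero kernel. Since $V$ is a surjective isometry commuting with $R'$, it restricts to a surjective isometry of this kernel, and so has an approximate eigenvalue $z$ with $|z|=1$. Thus the kernel contains unit vectors $m_n$ with $(V-z)m_n\to0$. But then $(\I-zR')m_n=R'(V-z)m_n\to0$, contrary to \eqref{lower}.

Hence $\mathcal D$ is surjective. Conjugating $\mathcal D$ by the weights $\rho^{|k|}$ changes it by at most $(\rho-1)\|R\|$ in norm. By (S1) it is therefore surjective on the weighted space when $\rho$ is close to one.
\end{proof}

\subsection{Proofs}\label{appproofs}

We begin with three lemmas. Put $P(z)=\sum_{j=0}^{d-1}(1-z)^{d-1-j}(-zT)^j$. Since $\I-zA=(1-z)\I+zT$, we have
\begin{equation}\label{ident}
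(1-z)^d\I=P(z)(\I-zA)+(-zT)^d.
\end{equation}
Replacing $z$ by $L$ shows that every solution satisfies
\begin{equation}\label{identL}
\Delta^d\bX_t=P(L)J\varepsilon_t+(-T)^d\bX_{t-d},\qquad t\geq d.
\end{equation}

\begin{lem}\label{complem}
\begin{itemize}
\item[\textup{(a)}] The map $(y_0,\dots,y_{p-1})\mapsto\sum_jA^jJy_j$ is an isomorphism of $\B^p$.
\item[\textup{(b)}] $(\I-zA)x=Jy$ if and only if $x=(u,zu,\dots,z^{p-1}u)$ with $\Phi(z)u=y$.
\item[\textup{(c)}] For $z\neq1$, the operator $\Phi(z)$ is surjective (invertible) if and only if $\I-z\hat A$ is surjective (invertible).
\item[\textup{(d)}] $\alpha_{d+1}=\B$ if and only if $\I-\hat A$ is surjective.
\item[\textup{(e)}] If $\I-\hat A$ is invertible, then $\Phi(z)^{-1}$ has at most a pole of order $d$ at one.
\end{itemize}
\end{lem}

\begin{proof}
The map in (a) is block triangular with identities on the diagonal, and (b) is read off coordinate by coordinate. For $z\neq0$ we have $A^jJy\equiv z^{-j}Jy$ modulo $\ran(\I-zA)$, so (a) gives
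\begin{equation}\label{control}
\ran(\I-zA)+\ran J=\B^p.
\end{equation}
This is also true for $z=0$. Together with (b), it shows that $\Phi(z)$ is surjective (injective) exactly when $\I-zA$ is. For $z\neq1$, \eqref{ident} shows that $\I-zA$ maps $K$ bijectively onto itself. It is therefore surjective (injective) exactly when $\I-z\hat A$ is, which proves (c).

For (d), let $x_t=Ax_{t-1}+Jy$ for $t\geq1$. Then $\Delta^{d+1}x_t=(-T)^dA^{t-d-1}(Jy-Tx_0)$ for $t\geq d+1$. So $(x_t,t\geq0)$ is a polynomial of degree at most $d$ if and only if $Jy-Tx_0\in K$. A polynomial identity valid for large $t$ is valid for all $t$, so such sequences correspond, through their first coordinates, to the $q\in\mathcal P_d$ with $\Phi(L)q\equiv y$. Hence $y\in\alpha_{d+1}$ if and only if $Jy\in\ran T+K$. By \eqref{control}, this holds for all $y$ if and only if $\ran T+K=\B^p$.

For (e), write $T^d=\tilde TQ$ with $\tilde T$ bounded. For $z\neq1$ near one, (b), (c) and \eqref{ident} give
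\begin{equation*}
(1-z)^d\Phi(z)^{-1}=F\big[P(z)+(-z)^d\tilde T(\I-z\hat A)^{-1}Q\big]J.
\end{equation*}
The right side is analytic at one.
\end{proof}

Let $K^\circ$ denote the space of bounded linear functionals on $\B^p$ that vanish on $K$. It is isometric to the dual of $\B^p/K$. We write $\|\cdot\|_2$ for the norm of a square integrable scalar random variable.

\begin{lem}\label{keylem}
Let $(X_t)$ be a solution of order at most $d$. There are a time $t_1\geq1$, a closed space $\mathcal V$ of square integrable random variables, and a linear isometry $U:\mathcal V\to\mathcal V$ with the following property. For all $t\geq t_1$, $f\in\B'$ and $g\in K^\circ$, the variables $f(\varepsilon_t)$ and $g(\bX_t)$ belong to $\mathcal V$, and
\begin{equation*}
Uf(\varepsilon_t)=f(\varepsilon_{t+1}),\qquad Ug(\bX_t)=g(\bX_{t+1}).
\end{equation*}
\end{lem}

\begin{proof}
Let $W_t=\Delta^dX_t$ be stationary for $t\geq t_0$, where $t_0>d$. Let $\mathcal V$ be the closed span of the variables $f(W_t)$ with $f\in\B'$ and $t\geq t_0$. By stationarity, $Uf(W_t)=f(W_{t+1})$ defines a linear isometry of $\mathcal V$. Put $t_1=t_0+p$. Call a scalar sequence $(w_t)$ \emph{shifted} if $w_t\in\mathcal V$ and $Uw_t=w_{t+1}$ for all $t\geq t_1$. Shifted sequences form a linear space that is closed under leads and under termwise limits in $\|\cdot\|_2$.

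Since $\Delta^d\varepsilon_t=\Phi(L)W_t$, the sequence $f(\Delta^d\varepsilon_t)$ is shifted. A square summable sequence annihilated by $\Delta^d$ is a polynomial, and hence zero. Therefore the translates of the coefficient vector of $\Delta^d$ span a dense subspace of $\ell^2(\{0,1,\dots\})$. The variables $f(\varepsilon_t)$ are orthogonal with a common variance. It follows that $f(\varepsilon_t)$ is a limit of finite linear combinations of the variables $f(\Delta^d\varepsilon_{t+d+j})$, $j\geq0$, with coefficients that do not depend on $t$. So $f(\varepsilon_t)$ is shifted.

Let $\mathcal G$ be the linear space of $g\in(\B^p)'$ for which $g(\bX_t)$ is shifted. By \eqref{identL} at time $t+d$, it contains $h\circ T^d$ for every $h\in(\B^p)'$. Suppose that $g_n\in\mathcal G$ and $g_n\to g$ weak*. Then the $g_n$ are bounded in norm, and $\|g_n(\bX_t)-g(\bX_t)\|_2\to0$ by dominated convergence, so $g\in\mathcal G$. By (S3), $\mathcal G$ is weak* closed. The weak* closure of the set of functionals $h\circ T^d$ is $K^\circ$, and the lemma follows.
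\end{proof}

\begin{lem}\label{obslem}
Suppose that $|\lambda|\geq1$ and that $\lambda\I-\hat A$ is not surjective. There is a dense $G_\delta$ set $\mathcal R\subseteq\B$ such that a white noise exciting an element of $\mathcal R$ admits no nonanticipative solution of order at most $d$. If $|\lambda|=1$, it admits no solution of order at most $d$ at all.
\end{lem}

\begin{proof}
By (S1) there are $g_n\in K^\circ$ with $\|g_n\|=1$ such that $h_n=g_nA-\lambda g_n$ satisfies $\|h_n\|\leq1/n$. Note that $h_n\in K^\circ$. By Lemma \ref{complem}(a), for some constants $C$ and $C'$,
\begin{equation*}
1\leq C\sum_{j=0}^{p-1}\|g_nA^jJ\|\leq C'(\|g_nJ\|+1/n).
\end{equation*}
The functionals $\sqrt n\,g_nJ$ are thus unbounded in norm. By the Banach--Steinhaus theorem, the set $\mathcal R$ of $y$ with $\sup_n\sqrt n\,|g_n(Jy)|=\infty$ is a dense $G_\delta$. Put $s_n=\|g_n(J\varepsilon_0)\|_2$. If the white noise excites an element of $\mathcal R$, then $\sup_nns_n^2=\infty$.

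Suppose that $(X_t)$ is a solution of order at most $d$, and put $M^2=E\|\bX_{t_1}\|^2$. By Lemma \ref{keylem}, for $g\in K^\circ$ and $t\geq t_1$,
\begin{equation*}
\|g(\bX_t)\|_2=\|g(\bX_{t_1})\|_2\leq M\|g\|.
\end{equation*}
The law of motion gives
\begin{equation}\label{near}
g_n(\bX_t)=\lambda g_n(\bX_{t-1})+h_n(\bX_{t-1})+g_n(J\varepsilon_t).
\end{equation}

If $|\lambda|=1$, multiply \eqref{near} by $\lambda^{-t}$ and sum over $t_1<t\leq t_1+n$. The terms in $g_n(\bX_t)$ telescope, and the innovation terms are orthogonal. Hence $\sqrt n\,s_n\leq2M+n(M/n)=3M$, a contradiction.

If the solution is nonanticipative, the last term of \eqref{near} is orthogonal to the two before it. With $t>t_1$ and $b_n=\|g_n(\bX_t)\|_2\leq M$, we obtain
\begin{equation*}
s_n^2=b_n^2-\|\lambda g_n(\bX_{t-1})+h_n(\bX_{t-1})\|_2^2\leq b_n^2-|\lambda|^2b_n^2+\frac{2|\lambda|b_nM}{n}\leq\frac{2|\lambda|M^2}{n}.
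\end{equation*}
This is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cointthm}]
For $0\leq i\leq m$ and $t\geq m$, the element $X_{t-i}$ is the sum of $FA^{m-i}\bX_{t-m}$ and a fixed finite moving average of the innovations. Put $g=\sum_if_iFA^{m-i}$. If $x\in K$, then $q(t)=FA^tx$, $t\geq0$, extends to an element of $\mathcal N_d$. So $g(x)=\sum_if_i(q(m-i))=0$, and $g\in K^\circ$. By Lemma \ref{keylem}, the sequence $\sum_if_i(X_{t-i})$ is eventually an orbit of the isometry $U$, and hence eventually stationary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
The $d$th difference of \eqref{rep} is a time invariant function of an iid sequence, so $(4)\Rightarrow(1)$. Clearly $(1)\Rightarrow(2)$. By Lemma \ref{complem}(c) and (d), condition (3) says that $\I-z\hat A$ is surjective for all $|z|=1$. If it fails, Lemma \ref{obslem} provides the set $\mathcal R$, and (2) fails because every vector is excited by a positive definite Gaussian white noise. It remains to prove $(3)\Rightarrow(4)$, with the stated properties of the maps. We do so in three steps.

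\emph{Step 1: a meromorphic solution of $\Phi(z)u(z)=y$.} Take $\rho$ from Lemma \ref{shadowlem} with $R=\hat A$. Given $y\in\B$, let $(v_k)$ be the sequence it provides for $x=QJy$. Choose $x_k\in\B^p$ with $Qx_k=v_k$ and $\|x_k\|\leq2\|v_k\|$. Then $x(z)=\sum_kz^kx_k$ is analytic for $1/\rho<|z|<\rho$, and $h(z)=Jy-(\I-zA)x(z)$ takes values in $K$. By \eqref{ident},
\begin{equation*}
(\I-zA)\big[x(z)+(1-z)^{-d}P(z)h(z)\big]=Jy,\qquad z\neq1.
\end{equation*}
By Lemma \ref{complem}(b), the first coordinate $u(z)$ of the bracket satisfies $\Phi(z)u(z)=y$. Its only possible singularity in the annulus is a pole of order at most $d$ at one. Fix $r\in(1,\rho)$, independently of $y$. Subtracting the principal part and expanding the remainder gives
\begin{equation}\label{mero}
u(z)=\sum_{j=1}^d(1-z)^{-j}u_j+\sum_{k\in\mathbb Z}z^k\psi_k,\qquad\sum_{j=1}^d\|u_j\|^2+\sum_{k\in\mathbb Z}r^{2|k|}\|\psi_k\|^2<\infty.
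\end{equation}

\emph{Step 2: choice of the maps.} The families $((u_j),(\psi_k))$ in \eqref{mero} form a Banach space, with squared norm given by the displayed sum. It is a Hilbert space if $\B$ is. Evaluation of $u$ at a point with $1/r<|z|<1$ is continuous. So the families for which $\Phi(z)u(z)$ is constant on that annulus form a closed subspace, and the value of the constant is a bounded linear map $\Gamma$ from this subspace to $\B$. By Step 1, $\Gamma$ is surjective. Let $\Upsilon_j(y)$ and $\tilde\Psi_k(y)$ be the components of the right inverse given by (S2). They are continuous, obey the bounds in (4), and are linear in the Hilbert case.

\emph{Step 3: the solution.} Put
\begin{equation*}
q_y(k)=\sum_{j=1}^d\binom{k+j-1}{j-1}\Upsilon_j(y),\qquad c_k(y)=\one_{k\geq0}\,q_y(k)+\tilde\Psi_k(y).
\end{equation*}
The $c_k(y)$ are the Laurent coefficients of $u(z)$ on $1/r<|z|<1$. Hence $\Phi(L)c_k(y)=\one_{k=0}\,y$, with $L$ acting on $k$. Letting $k\to\infty$ shows that the polynomial $\Phi(L)q_y$ tends to zero, so $q_y\in\mathcal N_d$. In particular $\Upsilon_d(y)=\Delta^{d-1}q_y\in\gamma_d$. By \eqref{cumul}, the right side of \eqref{rep} without $\mu_t$ equals
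\begin{equation*}
\sum_{s\in\mathbb Z}\big[c_{t-s}(\varepsilon_s)-\one_{s\leq0}\,q_{\varepsilon_s}(t-s)\big].
\end{equation*}
This series converges absolutely in mean square. Applying $\Phi(L)$ in the variable $t$ to its $s$th term gives $\one_{s=t}\,\varepsilon_s$, so the series satisfies \eqref{arp} for all $t$. Taking expectations gives $\Phi(L)\mu_t=0$. Thus \eqref{rep} satisfies \eqref{arp} as well.
\end{proof}

\begin{proof}[Proof of Corollary \ref{polecor}]
Suppose that condition (3) of Theorem \ref{mainthm} holds, so that $\I-z\hat A$ is surjective on the whole circle. The set of points of the circle at which it is invertible is open, and by (S1) it is closed. Since $\Phi(z)$ is invertible on an arc, the set is nonempty by Lemma \ref{complem}(c). It is therefore the whole circle, and the conclusion follows from Lemma \ref{complem}(c) and (e).

Conversely, under the stated conditions $u(z)=\Phi(z)^{-1}y$ has the form \eqref{mero} for some $r>1$ that does not depend on $y$. Steps 2 and 3 above then give condition (4) of Theorem \ref{mainthm}.
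\end{proof}

\begin{proof}[Proof of Theorem \ref{causalthm}]
Clearly $(1)\Rightarrow(2)$. Suppose that $\hat A$ has spectral radius at least one, and let $\lambda$ be a point of its spectrum of maximal modulus. Then $\lambda\I-\hat A$ is a noninvertible limit of invertible operators, so it is not surjective by (S1). Lemma \ref{obslem} shows that (2) fails. Hence (2) implies that $\hat A$ has spectral radius less than one, and this implies (3) by Lemma \ref{complem}(c) and (e).

Under (3), the difference between $\Phi(z)^{-1}$ and its principal part at one is analytic on a disk of radius greater than one. So \eqref{laurent} holds with geometrically decaying $\tilde\Psi_k$, and Step 3 above shows that \eqref{rep} is a solution. For $t\leq0$ it involves only the $\varepsilon_s$ with $s\leq0$, so it is nonanticipative. Thus $(3)\Rightarrow(1)$. The equivalence of (3) and (4) follows from Corollary \ref{polecor}.

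Step 3 also gives $\ran\Upsilon_d\subseteq\gamma_d$. For the reverse inclusion let $q\in\mathcal N_d$ and $u(z)=\sum_{k\geq0}z^kq(k)$. Then $w(z)=\Phi(z)u(z)$ is a polynomial, and
\begin{equation*}
\Delta^{d-1}q=\lim_{z\uparrow1}(1-z)^du(z)=\lim_{z\uparrow1}(1-z)^d\Phi(z)^{-1}w(z)=\Upsilon_dw(1).
\end{equation*}
Finally, $f(\Delta^{d-1}X_t)$ is the sum of $\sum_{s=1}^tf(\Upsilon_d\varepsilon_s)$ and a stationary sequence. It is stationary if $f\Upsilon_d=0$. Otherwise, for positive definite noise, its variance is unbounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ratethm}]
Applying $\Phi(L)$ to \eqref{MA} expresses $\Delta^d\varepsilon_t$ as a moving average of the innovations. By orthogonality and positive definiteness, the coefficients of such a moving average are unique. Hence $\sum_kz^k\Psi_k=(1-z)^d\Phi(z)^{-1}$ near zero.

By \eqref{ident}, the coefficient of $z^{k+d}$ in $(1-z)^d(\I-zA)^{-1}$ is $(-T)^dA^k$ for $k\geq0$. Lemma \ref{complem}(b) then gives $(-T)^dA^kJ=(\Psi_{k+d},\dots,\Psi_{k+d-p+1})$, where coefficients with negative index are zero. By Lemma \ref{complem}(a), the numbers $a_k=\|T^dA^k\|$ satisfy whichever decay condition is assumed of $\|\Psi_k\|$. In both cases $k^{d-1}a_k\to0$.

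Let $b_k=\binom{k+d-1}{d-1}\leq(k+1)^{d-1}$. The polynomial $(1-w)^d\sum_{k<n}b_kw^k-1$ involves only the powers $w^n,\dots,w^{n+d-1}$, with coefficients that are $O(n^{d-1})$. Substitute $A$ for $w$, multiply by $T^dA^m$, and let $n\to\infty$. This gives
\begin{equation}\label{boot}
T^dA^m=\sum_{k=0}^\infty b_kT^{2d}A^{m+k},\qquad m\geq0.
\end{equation}

Suppose first that $\sum_kk^{d-1}a_k<\infty$. Then $\sum_kb_kT^dA^{m+k}$ converges in norm, and by \eqref{boot} it differs from $A^m$ by an operator with range in $K$. Therefore
\begin{equation*}
\|\hat A^m\|=\|QA^m\|\leq\sum_{k\geq0}b_ka_{m+k}\leq\sum_{k\geq m}b_ka_k\to0.
\end{equation*}
So $\hat A$ has spectral radius less than one, and condition (3) of Theorem \ref{causalthm} follows from Lemma \ref{complem}(c) and (e).

Suppose instead that $\eta_n=\sup_{k\geq n}k^da_k\to0$. For $l\geq2n\geq2$ we have
\begin{equation*}
\|T^{2d}A^l\|\leq a_{\lfloor l/2\rfloor}a_{\lceil l/2\rceil}\leq\eta_n^2(3/l)^{2d}.
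\end{equation*}
For $m\geq2n$, \eqref{boot} then gives $a_m\leq9^d\eta_n^2\sum_{l\geq m}l^{-d-1}\leq C\eta_n^2m^{-d}$, with $C=2\cdot9^d$. Thus $C\eta_{2n}\leq(C\eta_n)^2$. Choose $n$ with $C\eta_n\leq1/2$. Then $C\eta_{2^in}\leq2^{-2^i}$ for all $i$, so $a_k\leq2^{-k/(2n)}$ for $k\geq n$. The first case now applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fixedthm}]
We first show that the suprema equal the sums in \eqref{infform}. Apply (S4) to multiplication by $\I-e^{\mathrm i\omega}R$ on the vector-valued $L^2$ space of the circle. This gives $N_R(x)=\sup_n\langle G_n(R)x,x\rangle$. Plainly also $N_R^+(x)=\sup_n\langle G_n^+(R)x,x\rangle$.

For a positive invertible $G$, the minimizer of $\|\kappa\|^2+\langle G(x-\kappa),x-\kappa\rangle$ over $\kappa\in K$ satisfies $\kappa=\mathrm P_KG(x-\kappa)$. It follows that the minimum is $\langle(G^{-1}+\mathrm P_K)^{-1}x,x\rangle$. We claim that
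\begin{equation*}
\inf_{\kappa\in K}\big\{\|\kappa\|^2+N_A(x-\kappa)\big\}=\sup_n\big\langle(G_n(A)^{-1}+\mathrm P_K)^{-1}x,x\big\rangle.
\end{equation*}
The left side is clearly at least the right. If the right side is finite, the minimizers for $G=G_n(A)$ are bounded, and a subsequence converges weakly to some $\kappa\in K$. By monotonicity in $n$ and weak lower semicontinuity, $\|\kappa\|^2+\langle G_m(A)(x-\kappa),x-\kappa\rangle$ is at most the right side for every $m$. This proves the claim, and the same argument applies to $N_A^+$ and $G_n^+$. Summing over $i$ and using monotone convergence gives \eqref{infform}. We now prove (1) and (2), treating the nonanticipative case alongside each.

\emph{Necessity in (1).} Given a solution of order at most $d$, put $Y_t=Q\bX_t$, so that $Y_t=\hat AY_{t-1}+QJ\varepsilon_t$. By Lemma \ref{keylem}, the pair $(Y_t,\varepsilon_t)$ is stationary for $t\geq t_1$. So $v_{i,k}=EY_{s+k}\bar\xi_{i,s}$ does not depend on $s$ when $s$ is large. Bessel's inequality gives $\sum_{i,k}\|v_{i,k}\|^2\leq E\|Y_{t_1}\|^2$. For each $i$, the sequence $(v_{i,k})$ solves \eqref{impulse} with $R=\hat A$ and $x=\sigma_iQJe_i$. It vanishes for $k<0$ if the solution is nonanticipative.

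\emph{Sufficiency in (1).} Given such a square summable family, put $Y_t=\sum_{i,k}\xi_{i,t-k}v_{i,k}$. Then $(Y_t,\varepsilon_t)$ is stationary and $Y_t=\hat AY_{t-1}+QJ\varepsilon_t$. Take $\bX_0=Y_0$ and generate $\bX_t$ by the law of motion. By induction $Q\bX_t=Y_t$, so $T^d\bX_t=T^dY_t$. By \eqref{identL} the solution is of order at most $d$. It is nonanticipative if $v_{i,k}=0$ for $k<0$.

\emph{Necessity in (2).} Given \eqref{ct}, put $\psi_{i,k}=E\nu_{s+k}\bar\xi_{i,s}$ for large $s$. This family is square summable, as before. Let
\begin{equation*}
q_i(k)=\sum_{j=1}^d\binom{k+j-1}{j-1}u_{j,i},\qquad c_{i,k}=\one_{k\geq0}\,q_i(k)+\psi_{i,k}.
\end{equation*}
By \eqref{cumul}, $\Delta^dc_{i,k}=E(\Delta^dX_{s+k})\bar\xi_{i,s}$ for large $s$. Hence $\Phi(L)c_{i,k}-\one_{k=0}\,\sigma_ie_i$ is annihilated by $\Delta^d$. It is thus a polynomial in $k$, and it tends to zero as $k\to-\infty$, so it vanishes. Letting $k\to\infty$ gives $q_i\in\mathcal N_d$. Therefore $\kappa_i=(q_i(0),\dots,q_i(1-p))$ belongs to $K$, and $A^k\kappa_i=(q_i(k),\dots,q_i(k+1-p))$ for $k\geq0$. The sequence
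\begin{equation*}
v_{i,k}=(c_{i,k},\dots,c_{i,k+1-p})-\one_{k\geq0}\,A^k\kappa_i
\end{equation*}
solves \eqref{impulse} with $R=A$ and $x=\sigma_iJe_i-\kappa_i$. It agrees with $(\psi_{i,k},\dots,\psi_{i,k+1-p})$ except when $0\leq k<p-1$. For those $k$ the difference, like $\kappa_i$ itself, is bounded by a constant multiple of $\sum_j\|u_{j,i}\|$. Hence $\sum_i\|\kappa_i\|^2+\sum_{i,k}\|v_{i,k}\|^2<\infty$.

If the solution is nonanticipative, then $\Delta^dc_{i,k}=0$ for $k<0$. Square summability then forces $c_{i,k}=0$, and so $v_{i,k}=0$, for $k<0$.

\emph{Sufficiency in (2).} Given such $\kappa_i$ and $v_{i,k}$, put $\chi_t=\sum_i\xi_{i,t}\kappa_i$ and $Y_t=\sum_{i,k}\xi_{i,t-k}v_{i,k}$. Then $Y_t=AY_{t-1}+J\varepsilon_t-\chi_t$, so
\begin{equation*}
\bX_t=\sum_{s=1}^tA^{t-s}\chi_s+Y_t,\qquad t\geq0,
\end{equation*}
defines a solution. It is nonanticipative if $v_{i,k}=0$ for $k<0$. On $K$ the operator $A^k$ is a polynomial in $k$ of degree less than $d$. So there are bounded operators $B_j:K\to\Hs$ with $FA^k\kappa=\sum_{j=1}^d\binom{k+j-1}{j-1}B_j\kappa$ for all $\kappa\in K$ and $k\geq0$. By \eqref{cumul}, $X_t=F\bX_t$ has the form \eqref{ct}, with $Z=0$, $\zeta_{j,t}=B_j\chi_t$ and $\nu_t=FY_t$.
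\end{proof}

\end{document}
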